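\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Sym}{\mathrm{Sym}(n)}
\newcommand{\eps}{\varepsilon}

\title[Flat solutions and a mean value inequality]{Regularity of flat solutions to fully nonlinear elliptic equations by a mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of dos Prazeres and Teixeira that
flat viscosity solutions of non-convex fully nonlinear elliptic equations with
H\"older continuous data are of class $C^{2,\alpha}$. The Krylov--Safonov theory
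and the compactness argument are replaced by an approximate mean value
inequality, which comes from the arithmetic--geometric mean inequality and a
change of variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to prove, starting from the definition of viscosity
solution, that flat solutions of
\begin{equation}\label{eq}
F(x,D^2u)=f(x)\quad\text{in }B_1\subset\mathbb R^n
\end{equation}
are of class $C^{2,\alpha}$. The operator $F$ is uniformly elliptic and $C^1$ in
the matrix variable, but need not be convex. The dependence of $F$ and $f$ on
$x$ is $\alpha$-H\"older, and \emph{flat} means that $\sup|u|$ is small. This is
the main theorem of dos Prazeres and Teixeira \cite{PT}.

\medskip

Without convexity, solutions need not be classical, as Nadirashvili and
Vl\u adu\c t showed \cite{NV}. Savin \cite{S} discovered that flatness restores
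regularity when $F$ is $C^2$, even if it is uniformly elliptic only near the
origin. Armstrong, Silvestre and Smart \cite{ASS} gave a short compactness proof
for $F(D^2u)=0$ with $F$ uniformly elliptic and $C^1$, and \cite{PT} treats
H\"older data by compactness as well. Later extensions cover locally uniformly
elliptic operators \cite{LZ,F}, Dini data \cite{BSO} and certain
non-differentiable operators \cite{GH}.

\medskip

All the proofs we know compare a rescaled solution with a solution of a limiting
equation, and for this they first need a uniform modulus of continuity. It is
either quoted from the Krylov--Safonov theory or obtained by reproving a Harnack
inequality with barriers and a covering argument. This remains so when
compactness is avoided. The direct approximation lemma of Guti\'errez and Huang
\cite[Lemma 2.1]{GH} rests on the interior and global H\"older estimates and the
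Alexandrov--Bakelman--Pucci (ABP) estimate of \cite{CC}. Salib's quantitative
argument for minimal surfaces \cite{Sal} rests on Savin's Harnack inequality.

\medskip

We show that no such estimate is needed: a rescaled flat solution is uniformly
close to its own convolution with a fixed kernel. The Taylor polynomial of that
convolution improves the flatness, and the theorem follows by iteration. Beyond
calculus and measure theory, we use only the Poisson integral, the mean value
inequality for subharmonic functions, and the fact that convex functions are
differentiable almost everywhere. The constants are explicit, and the
approximating polynomials are not required to solve any equation.

\medskip

Here is the idea. Let $|v|\le1$ be smooth, and slide paraboloids with Hessian
$\eps^{-2}I$ down onto its graph. Suppose that $\Delta v\ge0$ at the contact
points. The map $y\mapsto y-\eps^2\nabla v(y)$ takes a contact point to the
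vertex of its paraboloid, and its Jacobian satisfies
\[
0\le\det(I-\eps^2D^2v)\le\Big(1-\frac{\eps^2\Delta v}{n}\Big)^n\le1 .
\]
So the inverse map expands volume, while it moves points by only $O(\eps)$. This
forces the sup-convolution $w\ge v$ to have almost the same integral as $v$. As
$w$ is subharmonic, $v$ inherits its mean value inequality up to an error
$O(\eps)$. Only Hessians of size $O(\eps^{-2})$ take part, and on such Hessians
the equation of a sufficiently flat solution, once normalized, is almost linear.

\medskip

The ingredients are classical. For sup-convolutions see \cite{CIL,CC}. The
Jacobian bound is the ABP method, in the form used by Cabr\'e \cite{Cab} and
Savin \cite{S}. Writing a convex constraint on the Hessian as a family of linear
ones, in order to mollify it, is the Bellman principle; see \cite{HL}.
Mollification was used for linear Schauder estimates by Trudinger \cite{T}, the
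iteration is Caffarelli's \cite{C}, and Caffarelli and C\'ordoba \cite{CCo} gave
a constructive argument of similar spirit for minimal surfaces. What we have not
found in the literature is Lemma \ref{mv} and its use in place of the Harnack
inequality.

\medskip

Section \ref{sec hyp} contains the hypotheses and statements. We prove the mean
value inequality in Section \ref{sec mv} and the $C^{2,\alpha}$ estimate in
Section \ref{sec holder}. The remaining two sections are complements. Section
\ref{sec appl} concerns locally elliptic operators. Section \ref{sec ll} concerns
the Log-Lipschitz estimate of \cite{PT}, which needs an additional hypothesis.

\section{Hypotheses and main results}\label{sec hyp}

We give the space $\Sym$ of symmetric matrices the operator norm, and linear
functionals on it the dual norm. Other choices change the data below by
dimensional factors. A modulus of continuity is a nondecreasing function on
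$[0,\infty)$ that tends to $0$ at $0$. The hypotheses are those of \cite{PT}.
For all $x,y\in B_1$ and $M,N\in\Sym$:
\begin{enumerate}
\item[(H1)] $\lambda\|N\|\le F(x,M+N)-F(x,M)\le\Lambda\|N\|$ if $N\ge0$, where
$0<\lambda\le\Lambda$;
\item[(H2)] $F(x,\cdot)$ is differentiable and, for a modulus of continuity
$\omega$,
\[
\|D_MF(x,M)-D_MF(x,N)\|\le\omega(\|M-N\|);
\]
\item[(H3)] for a modulus of continuity $\tau$,
\[
|F(x,M)-F(y,M)|\le\tau(|x-y|)\|M\|,\qquad |f(x)-f(y)|\le\tau(|x-y|).
\]
\end{enumerate}
The normalization $F(0,0)=f(0)=0$ of \cite{PT} will not be needed.

A function $\varphi$ \emph{touches $u$ from above} at $x$ if $\varphi(x)=u(x)$
and $\varphi\ge u$ near $x$. Touching from below is defined symmetrically, and
test functions are always smooth near the contact point. Put
\[
G(x,M):=F(x,M)-f(x).
\]
A function $u\in C(B_1)$ is a \emph{viscosity solution} of \eqref{eq} if
$G(x,D^2\varphi(x))\ge0$ whenever $\varphi$ touches $u$ from above at $x$, and
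$G(x,D^2\varphi(x))\le0$ whenever $\varphi$ touches $u$ from below at $x$.

\begin{theorem}[{$C^{2,\alpha}$ regularity, \cite[Theorem 2.2]{PT}}]\label{main}
Assume (H1)--(H3) with $\tau(t)=\tau(1)t^\alpha$ and $0<\alpha<1$. There is
$\overline\delta>0$, depending only on $n,\lambda,\Lambda,\omega,\alpha$ and
$\tau(1)$, such that every viscosity solution of \eqref{eq} with
$\sup_{B_1}|u|\le\overline\delta$ belongs to $C^{2,\alpha}(B_{1/2})$, and
\[
\|u\|_{C^{2,\alpha}(B_{1/2})}\le C\,(1+\tau(1))^{1+2/\alpha}\;\overline\delta ,
\]
where $C$ depends only on $n,\lambda,\Lambda,\omega$ and $\alpha$.
\end{theorem}

\begin{remark}
In \cite{PT} the factor multiplying $\overline\delta$ is listed as independent
of $\tau(1)$. Theorem \ref{main} gives this when $\tau(1)$ stays bounded. In
general some dependence is unavoidable, and the final rescaling in \cite{PT}
introduces it too. Indeed, for $n=2$ and $k\ge1$ the function
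\[
u=\frac{\overline\delta}{2}\Big(x_1^2-x_2^2+\frac{\sin kx_1}{k^2}\Big)
\quad\text{solves}\quad u_{11}+\Big(1-\frac{\sin kx_1}{2}\Big)u_{22}=0 .
\]
Here $|u|\le\overline\delta$, the data $\lambda,\Lambda,\omega$ do not depend on
$k$, and $\tau(1)=k^\alpha$. The $C^{0,\alpha}$ seminorm of $D^2u$ in $B_{1/2}$
is of order $k^\alpha\overline\delta$.
\end{remark}

A second result, \cite[Theorem 2.3]{PT}, asserts a $C^{1,\text{Log-Lip}}$
estimate under (H1)--(H3) alone. In that generality it fails, already for linear
equations (Example \ref{ex}). The source may be merely continuous, but the
coefficients need slightly more. The condition below is of the type used in
\cite{CH} and \cite[Theorem 1.2]{GH}.

\begin{theorem}[$C^{1,\text{Log-Lip}}$ estimates]\label{ll}
Assume (H1)--(H3). Assume also that the inequality for $F$ in (H3) holds with a
modulus $\tau_0$ such that $\tau_0(t)\log(1/t)\to0$ as $t\to0$. There are
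$\overline\delta,C>0$, depending only on $n,\lambda,\Lambda,\omega,\tau,\tau_0$,
such that every viscosity solution of \eqref{eq} with
$\sup_{B_1}|u|\le\overline\delta$ is differentiable in $B_{1/2}$, and for
distinct $x,y\in B_{1/2}$
\[
|u(x)-u(y)-\nabla u(y)\cdot(x-y)|\le C\,\overline\delta\,|x-y|^2\log\frac2{|x-y|}.
\]
\end{theorem}

\section{Mean value analysis}\label{sec mv}

In this section constants depend only on $n$. Fix a radial function
$\rho\in C_c^\infty(B_{1/4})$ with $\rho\ge0$ and $\int\rho=1$.

We recall that a continuous function $g$ is subharmonic if $\Delta\varphi\ge0$
at every point where a test function $\varphi$ touches it from above. Otherwise
$g$ would exceed its Poisson integral $h$ somewhere in a ball. For small $t>0$, a
vertical translate of $h-t|x|^2$ would then touch $g$ from above inside that
ball, with negative Laplacian. We also recall that convolution with a
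nonnegative kernel preserves subharmonicity.

\begin{lemma}\label{mv}
Let $0<\eps\le1/8$ and $v\in C(\overline B_1)$ with $|v|\le1$. Suppose that
$\Delta\varphi(y)\ge-\eps$ whenever $\varphi$ touches $v$ from above at
$y\in B_1$ and $\|D^2\varphi(y)\|\le2n/\eps^2$. Then
\[
v\le v*\rho+C\eps\quad\text{in }B_{1/4}.
\]
\end{lemma}

\begin{proof}
Define
\begin{align*}
w(x)&:=\max_{|y|\le1}\Big\{v(y)-\frac{|x-y|^2}{2\eps^2}\Big\},\\
\psi(x)&:=\frac{|x|^2}2+\eps^2w(x)
=\max_{|y|\le1}\Big\{x\cdot y-\frac{|y|^2}2+\eps^2v(y)\Big\}.
\end{align*}
For $x\in B_1$ we have $v(x)\le w(x)\le1$, so every maximizer $y$ satisfies
$|x-y|\le2\eps$. The function $\psi$ is convex, and $y=\nabla\psi(x)$ wherever
$\psi$ is differentiable. Hence
\begin{equation}\label{grad}
|\nabla\psi(x)-x|\le2\eps\quad\text{and}\quad w(x)\le v(\nabla\psi(x))
\quad\text{for a.e. }x\in B_1.
\end{equation}

\smallskip\noindent
\emph{Step 1: if $\varphi$ touches $\psi$ from above at $x_0\in B_{3/4}$, then
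$H=D^2\varphi(x_0)$ is positive definite and $\tr H^{-1}\le n+\eps^3$.}

By convexity, $H\ge0$. Suppose the claim fails. After adding a suitable positive
multiple of $|x-x_0|^2$ to $\varphi$, we may assume that $H>0$ and
$n+\eps^3<\tr H^{-1}<2n$. Let $y_0\in B_1$ be a maximizer for $x_0$, and put
$x(y)=x_0+H^{-1}(y-y_0)$. The definition of $\psi$ gives, for $y$ near $y_0$,
\[
v(y)\le\frac1{\eps^2}\Big(\varphi(x(y))-x(y)\cdot y+\frac{|y|^2}2\Big),
\]
with equality at $y_0$. The Hessian of the right side at $y_0$ is
$\eps^{-2}(I-H^{-1})$. Its norm is at most $2n/\eps^2$ and its trace is less
than $-\eps$, contrary to the hypothesis.

\smallskip\noindent
\emph{Step 2: mollification.} Put $\gamma=1-\eps^3/n$. By the
arithmetic--geometric mean inequality, every matrix $H\ge0$ satisfies
\begin{equation}\label{amgm}
n(\det H)^{1/n}=\inf\{\tr(bH):\ b\in\Sym,\ b>0,\ \det b=1\}.
\end{equation}
For $H$ as in Step 1, the same inequality gives
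$(\det H)^{1/n}\ge n/\tr H^{-1}\ge\gamma$. Thus $\tr(bH)\ge n\gamma$ for every
$b$ in \eqref{amgm}. By the fact recalled above, the function
$z\mapsto\psi(b^{1/2}z)-\gamma|z|^2/2$ is subharmonic where
$b^{1/2}z\in B_{3/4}$. Consequently the smooth convex functions
$\psi_j=\psi*\rho_j$, where $\rho_j(x)=j^n\rho(jx)$ and $j\ge1$, satisfy
$\tr(bD^2\psi_j)\ge n\gamma$ in $B_{1/2}$. Taking the infimum over $b$, we get
\begin{equation}\label{det}
\det D^2\psi_j\ge\gamma^n\ge1-\eps^3\quad\text{in }B_{1/2}.
\end{equation}
The choice $b=I$ also shows that $w+\eps|x|^2/(2n)$ is subharmonic in $B_{3/4}$.

\smallskip\noindent
\emph{Step 3: change of variables.} Since $D^2\psi_j>0$ in $B_{1/2}$, the map
$\nabla\psi_j$ is injective there. By \eqref{grad} and the symmetry of $\rho_j$,
it takes $B_{1/2}$ into $B_{1/2+2\eps}$. As $0\le1+v\le2$, \eqref{det} gives
\[
(1-\eps^3)\int_{B_{1/2}}\big(1+v(\nabla\psi_j)\big)
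\le\int_{B_{1/2+2\eps}}(1+v)\le\int_{B_{1/2}}(1+v)+C\eps .
\]
Let $j\to\infty$. Then $\nabla\psi_j\to\nabla\psi$ almost everywhere, so bounded
convergence and \eqref{grad} yield
\[
\int_{B_{1/2}}(w-v)\le C\eps .
\]
Finally, we use $w\ge v$ and the mean value inequality for $w+\eps|x|^2/(2n)$.
In $B_{1/4}$,
\[
v\le w\le w*\rho+\eps\le v*\rho+\|\rho\|_\infty\int_{B_{1/2}}(w-v)+\eps
\le v*\rho+C\eps. \qedhere
\]
\end{proof}

Applying the lemma from both sides gives a polynomial approximation.

\begin{lemma}\label{poly}
Let $0<\eps\le1/8$, $c\in\mathbb R$ and $v\in C(\overline B_1)$ with $|v|\le1$.
Suppose that, whenever $\varphi$ touches $v$ at $z\in B_1$ and
$\|D^2\varphi(z)\|\le11n/\eps^2$, we have
\[
\Delta\varphi(z)\ge c-\eps\ \text{ if it touches from above},\qquad
\Delta\varphi(z)\le c+\eps\ \text{ if from below}.
\]
Then there is a polynomial $p$ of degree at most two with $\|D^2p\|\le C_0$ and
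\[
|v(z)-p(z)|\le C_0(\eps+|z|^3)\quad\text{in }B_{1/4},
\]
where $C_0\ge1$ depends only on $n$.
\end{lemma}

\begin{proof}
The function $v-3|z|^2$ has an interior maximum, and $v+3|z|^2$ has an interior
minimum. Hence $|c|\le6n+\eps\le7n$. Put $q=c|z|^2/(2n)$. The two functions
$\pm(v-q)/5$ are bounded by $1$. They satisfy the hypothesis of Lemma \ref{mv},
because $\Delta q=c$ and $10n/\eps^2+7\le11n/\eps^2$. Therefore
\[
|v-h|\le C\eps\quad\text{in }B_{1/4},\qquad\text{where }h=q+(v-q)*\rho .
\]
The derivatives of $h$ up to order three are bounded in $B_{1/4}$ by a
dimensional constant. Take for $p$ the second order Taylor polynomial of $h$ at
the origin.
\end{proof}

\section{$C^{2,\alpha}$ estimates in H\"older media}\label{sec holder}

From now on, polynomials have degree at most two. We first transfer Lemma
\ref{poly} to solutions of \eqref{eq}.

\begin{lemma}\label{step}
Assume (H1) and (H2), and let $0<\alpha<1$. There are constants
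$\sigma\in(0,1/4]$, $\kappa\in(0,1]$ and $C_1\ge1$, depending only on
$n,\lambda,\Lambda,\omega,\alpha$, with the following property. Let $u$ be a
viscosity solution of \eqref{eq}, let $\overline B_r(x_0)\subset B_1$ and
$0<m\le\kappa$, and let $P$ be a polynomial. Suppose that, for all
$x\in B_r(x_0)$,
\begin{gather}
|u(x)-P(x)|\le mr^2,\label{flat}\\
|G(x,M)-G(x_0,M)|\le\kappa m\quad\text{whenever }\|M-D^2P\|\le1.\label{osc}
\end{gather}
Then there is a polynomial $Q$ such that
\[
|u-Q|\le\sigma^\alpha m(\sigma r)^2\ \text{ in }B_{\sigma r}(x_0),\qquad
\|D^2Q-D^2P\|\le C_1m .
\]
\end{lemma}

\begin{proof}
Put $\theta=\Lambda/\lambda$ and $C_1=\theta C_0$. Choose $\sigma>0$ with
\[
\theta^{1/2}\sigma\le1/4,\qquad 2C_0\theta^{3/2}\sigma^{1-\alpha}\le1 .
\]
Set $\eps=\sigma^3$ and $K=11n/\eps^2$, and choose $\kappa>0$ with
\[
\theta K\kappa\le1,\qquad \theta K\,\omega(\theta K\kappa)+\kappa\le\Lambda\eps .
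\]

Let $A=D^2P$, and write the derivative $D_MF(x_0,A)$ as $N\mapsto\tr(aN)$ with
$a\in\Sym$. By (H1) with $N$ of rank one, $\lambda I\le a\le\Lambda I$. By (H2),
\begin{equation}\label{taylor}
|G(x_0,A+N)-G(x_0,A)-\tr(aN)|\le\omega(\|N\|)\|N\| .
\end{equation}
The matrix $T=(a/\Lambda)^{1/2}$ satisfies $\|T\|\le1$ and
$\|T^{-1}\|\le\theta^{1/2}$. Define
\[
v(z)=\frac{(u-P)(x_0+rTz)}{mr^2}\quad\text{for }|z|\le1,\qquad
c=-\frac{G(x_0,A)}{\Lambda m}.
\]
By \eqref{flat}, $|v|\le1$. Suppose that $v$ is touched from above at $z\in B_1$
by a test function whose Hessian $S$ at $z$ has $\|S\|\le K$. Then $u$ is touched
from above at $x=x_0+rTz$ by a test function with Hessian $A+N$, where
\[
N=mT^{-1}ST^{-1},\qquad \|N\|\le\theta Km\le1,\qquad \tr(aN)=\Lambda m\tr S .
\]
The equation, \eqref{osc}, \eqref{taylor} and the choice of $\kappa$ give
\[
0\le G(x,A+N)\le G(x_0,A)+\Lambda m\tr S+\Lambda m\eps ,
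\]
that is, $\tr S\ge c-\eps$. In the same way, $\tr S\le c+\eps$ for a test
function touching from below. Let $p$ be given by Lemma \ref{poly}, and set
\[
Q(x)=P(x)+mr^2p(z),\qquad z=T^{-1}(x-x_0)/r .
\]
Then $\|D^2Q-D^2P\|\le\theta C_0m$. If $x\in B_{\sigma r}(x_0)$, then
$|z|<\theta^{1/2}\sigma\le1/4$, so
\[
|u(x)-Q(x)|\le C_0(1+\theta^{3/2})\sigma^3mr^2\le\sigma^{2+\alpha}mr^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
m_0=\min\Big\{\kappa,\frac{1-\sigma^\alpha}{C_1}\Big\},\qquad
r_0=\Big(\frac{\kappa m_0}{8(1+\tau(1))}\Big)^{1/\alpha}\le\frac18,\qquad
\overline\delta=m_0r_0^2 ,
\]
and let $r_k=\sigma^kr_0$ and $m_k=\sigma^{k\alpha}m_0$. Fix $y\in B_{1/2}$. We
construct polynomials $P_k$, starting from $P_0=0$, such that
\begin{equation}\label{ind}
|u-P_k|\le m_kr_k^2\ \text{ in }B_{r_k}(y),\qquad
\|D^2P_k\|\le C_1\sum_{j<k}m_j\le1 .
\end{equation}
The case $k=0$ is the flatness assumption. Suppose that \eqref{ind} holds for
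$k$. If $x\in B_{r_k}(y)$ and $\|M\|\le2$, then (H3) gives
\[
|G(x,M)-G(y,M)|\le3\tau(1)r_k^\alpha\le\kappa m_k .
\]
So Lemma \ref{step} applies and provides $P_{k+1}$.

The passage from \eqref{ind} to the $C^{2,\alpha}$ bound is standard, and we
include it. Put $L=m_0r_0^{-\alpha}$, so that $m_kr_k^2=Lr_k^{2+\alpha}$. Every
polynomial $R$ satisfies
\begin{equation}\label{coef}
|D^iR(y)|\le C(n)\,r^{-i}\sup_{B_r(y)}|R|,\qquad i=0,1,2 .
\end{equation}
Apply this to $P_{k+1}-P_k$ in $B_{r_{k+1}}(y)$ and sum over $k$. We find that
$P_k$ converges to a polynomial $P^y$, with
$|D^i(P^y-P_k)(y)|\le CLr_k^{2+\alpha-i}$. Taking first $k=0$, and then $k$ with
$r_{k+1}\le|x-y|<r_k$, we obtain
\begin{equation}\label{pt}
|D^iP^y(y)|\le CLr_0^\alpha,\qquad
|u(x)-P^y(x)|\le CL|x-y|^{2+\alpha}\ \text{ in }B_{r_0}(y).
\end{equation}
In particular $u$ is differentiable at $y$, and $\nabla u(y)=\nabla P^y(y)$.

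Let $x,y\in B_{1/2}$ with $0<d=|x-y|<r_0/2$. By \eqref{pt},
$|P^x-P^y|\le CLd^{2+\alpha}$ in $B_d(x)$. Hence \eqref{coef} gives
\[
|\nabla u(x)-\nabla P^y(x)|\le CLd^{1+\alpha},\qquad
\|D^2P^x-D^2P^y\|\le CLd^\alpha .
\]
The first inequality shows that $D^2u(y)$ exists and equals $D^2P^y$. The second
is the H\"older bound for $D^2u$; for $d\ge r_0/2$ it follows from the first
part of \eqref{pt}. Thus
$\|u\|_{C^{2,\alpha}(B_{1/2})}\le CL=Cr_0^{-2-\alpha}\,\overline\delta$, and the
definition of $r_0$ gives the stated estimate.
\end{proof}

\section{An application}\label{sec appl}

The argument never evaluates $F$ on large matrices. It therefore also gives, for
equations without lower order terms, the locally elliptic form of the theorem
due to Savin \cite{S} and, with H\"older data, to Lian and Zhang \cite{LZ} and
Fan \cite{F}.

\begin{corollary}
Theorem \ref{main} remains true if (H1)--(H3) are assumed only for $F$ restricted
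to $B_1\times\{\|M\|\le2\}$, and the viscosity inequalities only for test
functions whose Hessian at the contact point has norm at most $2$.
\end{corollary}

\begin{proof}
Lemma \ref{step} uses the hypotheses and the equation only at matrices within
distance $1$ of $D^2P$. By \eqref{ind}, it is applied only with $\|D^2P\|\le1$.
\end{proof}

\section{Log-Lipschitz estimates for continuous sources}\label{sec ll}

\begin{proof}[Proof of Theorem \ref{ll}]
Take $\sigma,\kappa,C_1$ from Lemma \ref{step} with $\alpha=1/2$. Choose
$0<r_0\le1/4$ so that
\[
\tau(t)+\tau_0(t)\big(1+C_1\log(1/t)\big)\le\kappa^2\quad\text{for }0<t\le r_0 .
\]
Put $\overline\delta=\kappa r_0^2$ and $r_k=\sigma^kr_0$, and note that
$k\le\log(1/r_k)$. Fix $y\in B_{1/2}$. Starting from $P_0=0$, Lemma \ref{step}
with $m=\kappa$ yields polynomials $P_k$ such that
\[
|u-P_k|\le\kappa r_k^2\ \text{ in }B_{r_k}(y),\qquad \|D^2P_k\|\le C_1k .
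\]
Indeed, the choice of $r_0$ ensures \eqref{osc} at each step. By \eqref{coef},
$\nabla P_k(y)$ converges to a vector $\xi$ with
$|\xi-\nabla P_k(y)|\le Cr_k$. For $r_{k+1}\le|x-y|<r_k$ it follows that
\[
|u(x)-u(y)-\xi\cdot(x-y)|\le C(1+k)r_k^2\le C|x-y|^2\log\frac2{|x-y|}.
\]
Hence $\xi=\nabla u(y)$. For $r_0\le|x-y|<1$ the estimate follows from
$|u|\le\overline\delta$ and $|\xi|\le Cr_0$. Since $\overline\delta$ depends only
on the data, it can be factored out of $C$.
\end{proof}

The following example is due to Escauriaza and Montaner \cite[Section 2]{EM}. It
shows that the hypothesis on $\tau_0$ cannot be omitted.

\begin{example}\label{ex}
Let $n=2$, $r=|x|$, $e=x/r$ and $\ell=10+\log(1/r)$. Define
\[
u=x_1x_2\,\ell^2,\qquad
a(x)=e\otimes e+\frac{\ell^2-3\ell+1}{\ell^2+\ell}\,(I-e\otimes e),
\]
with $u(0)=0$ and $a(0)=I$. Then $a$ is continuous on $\overline B_1$ and
$I/2\le a\le I$. So $F(x,M)=\tr(a(x)M)$ and $f=0$ satisfy (H1)--(H3). For
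$x\ne0$,
\[
u_{rr}=2(\ell^2-3\ell+1)\,\frac{x_1x_2}{r^2},\qquad
\Delta u-u_{rr}=-2(\ell^2+\ell)\,\frac{x_1x_2}{r^2},
\]
and so $F(x,D^2u)=0$. At the origin $\nabla u=0$, while
$u(t,\pm t)/(t^2|\log t|)\to\pm\infty$ as $t\to0$. Hence no test function touches
$u$ there, from either side. For every $\delta>0$, the function $\delta u$ is
therefore a viscosity solution that violates the Log-Lipschitz estimate at $y=0$.
\end{example}

\end{document}
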